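\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Pu}{P_{\mathrm{u}}}
\newcommand{\Pc}{P_{\mathrm{c}}}
\newcommand{\Ps}{P_{\mathrm{s}}}
\newcommand{\Yu}{Y_{\mathrm{u}}}
\newcommand{\Ys}{Y_{\mathrm{s}}}

\begin{document}

\title[Zhukovskiy's Theorem and the generic limit axis]{Zhukovskiy's Theorem for arbitrary cavities and the generic limit axis}
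\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhukovskiy's Theorem says that a free rigid body filled with a viscous liquid ends up rotating steadily about a principal axis of inertia. We prove it when the cavity is an arbitrary bounded open set, in the presence of time-integrable forces and torques, and for every weak solution with bounded energy and finite dissipation, whether or not it satisfies an energy inequality. Without forcing, Leray--Hopf solutions converge exponentially in $H^1$.

We then turn to the question of which axis is attained. The initial data, of any size, whose strong solution is global and does not tend to an axis of largest inertia form a nowhere dense null set. At small Reynolds number, an axis of largest inertia is attained for each initial fluid velocity and almost every direction of the angular momentum. The exceptional directions cannot be avoided altogether.
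\end{abstract}

\maketitle

\section{Introduction}

We study the large-time motion of a rigid body $\mathcal{B}$ which encloses a liquid of density $1$ and viscosity $\nu>0$. The liquid occupies a non-empty bounded open set $\cF\subset\R^3$. Nothing is assumed about the boundary of $\cF$, and $\cF$ need not be connected. The body is a bounded set of positive measure with an integrable density $\rho_B>0$. We use coordinates attached to $\mathcal{B}$, with origin at the center of mass of the full structure. Its inertia tensor is the symmetric matrix $I$ with
\[
a\cdot Ia=\int_{\cF}|a\times y|^2\dd y+\int_{\mathcal{B}}|a\times y|^2\rho_B(y)\dd y,\qquad a\in\R^3,
\]
and $\lambda_1\le\lambda_2\le\lambda_3$ are the eigenvalues of $I$. The relative fluid velocity $v$, the pressure potential $p$ and the total angular momentum $M$ satisfy
\begin{equation}\label{eq:system}
\left\{\begin{array}{rcll}
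v'+\Omega'\times y+2\Omega\times v+(v\cdot\nabla)v-\nu\Delta v+\nabla p&=&f_0,&\text{in }(0,\infty)\times\cF,\\
\operatorname{div}v&=&0,&\text{in }(0,\infty)\times\cF,\\
v&=&0,&\text{on }(0,\infty)\times\partial\cF,\\
M'+\Omega\times M&=&\tau,&\text{in }(0,\infty),
\end{array}\right.
\end{equation}
where the angular velocity $\Omega$ of the body is determined by
\begin{equation}\label{eq:Omega}
M=I\Omega+m(v),\qquad m(v):=\int_{\cF}y\times v\dd y.
\end{equation}
Here $f_0$ is a force on the liquid and $\tau$ is the total external torque. The acceleration of the center of mass has been absorbed into $p$.

Weak and strong solutions are defined in Sections \ref{sec:strong} and \ref{sec:weak}. A weak solution is called a \emph{Leray--Hopf solution} if it satisfies the strong energy inequality. Such solutions exist for all data of finite energy. Our first result is the following.

\begin{thm}\label{thm:A}
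Let $(f_0,\tau)\in L^1(0,\infty;L^2(\cF)\times\R^3)$ and let $(v,M)$ be a weak solution of \eqref{eq:system}.
\begin{enumerate}
\item If $v\in L^\infty(0,\infty;L^2(\cF))\cap L^2(0,\infty;H^1_0(\cF))$, then $v(t)\rightharpoonup0$ in $L^2(\cF)$ and $\Omega(t)\to\Omega_\infty$ as $t\to\infty$, where $I\Omega_\infty=\lambda\Omega_\infty$ for an eigenvalue $\lambda$ of $I$.
\item Every Leray--Hopf solution satisfies the hypothesis of \textup{(1)}, and $\|v(t)\|_{L^2(\cF)}\to0$. If the forcing is also square integrable in time, then this solution is strong for large $t$ and $\|v(t)\|_{H^1(\cF)}\to0$.
\item If the forcing vanishes, then every Leray--Hopf solution satisfies
\[
\|v(t)\|_{H^1(\cF)}+|\Omega(t)-\Omega_\infty|=O(e^{-\gamma t})\qquad\text{as }t\to\infty,
\]
where $\gamma>0$ depends only on $\cF$, $I$, $\nu$ and $|M(0)|$. Moreover, $\int_0^\infty(\|\nabla v\|_{L^2(\cF)}+|M'|)\dd t$ is bounded in terms of these quantities and $\|v(0)\|_{L^2(\cF)}$.
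\end{enumerate}
\end{thm}

The other two results concern the eigenvalue $\lambda$ in the unforced case. Let $V$ be the closure in $H^1_0(\cF)$ of the solenoidal test functions. For an eigenvalue $\lambda$ of $I$, let $\cW_\lambda$ be the set of data $(v_0,M_0)\in V\times\R^3$ with $M_0\ne0$ whose strong solution is global and satisfies $I\Omega_\infty=\lambda\Omega_\infty$. We call
\[
\cW:=\bigcup_{\lambda<\lambda_3}\cW_\lambda
\]
the \emph{exceptional set}.

\begin{thm}\label{thm:B}
Let $f_0=0$ and $\tau=0$. The set $\cW_{\lambda_3}$ is open in $V\times\R^3$. The set $\cW$ is nowhere dense, it is covered by countably many analytic hypersurfaces, and it is a null set for every non-degenerate Gaussian measure on $V\times\R^3$.

For data outside $\cW$, either the strong solution blows up in finite time, or the Leray--Hopf solution is unique and $I\Omega_\infty=\lambda_3\Omega_\infty$. Every Leray--Hopf solution with $I\Omega_\infty\neq\lambda_3\Omega_\infty$ lies in $\cW$ for all large $t$.
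\end{thm}

At small Reynolds number there is no blow-up, and it suffices to vary the direction of $M_0$. We write $\mathbb{S}_\mu:=\{M\in\R^3:|M|=\mu\}$ and $k(\lambda):=\#\{j:\lambda_j>\lambda\}$.

\begin{thm}\label{thm:C}
Let $f_0=0$ and $\tau=0$. There is an $\varepsilon>0$, depending only on $\cF$ and $I$, such that the following holds whenever $v_0\in V$, $\mu>0$ and $\|\nabla v_0\|_{L^2(\cF)}+\mu\le\varepsilon\nu$. The strong solution starting from $(v_0,M_0)$ is global for all $M_0\in\mathbb{S}_\mu$, and each of the sets
\[
\{M_0\in\mathbb{S}_\mu:(v_0,M_0)\in\cW_\lambda\}
\]
is empty or an analytic submanifold of $\mathbb{S}_\mu$ of codimension $k(\lambda)$. In particular, $I\Omega_\infty=\lambda_3\Omega_\infty$ for all $M_0$ in an open subset of $\mathbb{S}_\mu$ of full measure.
\end{thm}

If $\lambda_1<\lambda_3$, one cannot replace ``almost all'' by ``all'' here. We show in Proposition \ref{prop:minor} that for every initial fluid velocity and every $\mu>0$, large or small, some $M_0\in\mathbb{S}_\mu$ has a Leray--Hopf solution which tends to a smallest axis.

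Convergence to a steady rotation was predicted by Zhukovskiy \cite{Zh}. Weak solutions were constructed by Silvestre and Takahashi \cite{ST}. Our starting point is the paper of Disser \cite{Di}, who proves the prediction for $C^{2,1}$ cavities and for weak solutions with the strong energy inequality and weak-strong uniqueness. The last step of that proof is written for distinct moments of inertia. We also refer to Galdi, Mazzone and Zunino \cite{GMZ} and to the joint paper \cite{DGMZ}. Galdi \cite{Ga} settled all configurations of the moments and obtained an exponential rate for $C^2$ cavities. Mazzone, Pr\"uss and Simonett extended this to an $L^q$ setting for $C^3$ cavities \cite{MPS} and to Navier boundary conditions \cite{MPS2}. The papers \cite{Ga,MPS} contain the strongest results on \eqref{eq:system} that we know of. They treat unforced Leray--Hopf solutions and rely on elliptic regularity up to the boundary, which also gives them decay in norms stronger than $H^1$. Theorem \ref{thm:A} removes all regularity of the cavity, and its first part removes the energy inequality. Its second part confirms the expectation about integrable forcing which is stated as an open problem in the last remark of \cite{Di}.

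Less is known about the limit axis. Rotations about a largest axis are stable and all others are unstable \cite{Ga,MPS}. This is local information, which leaves open how many solutions arrive at an unstable rotation from far away. The global criteria of \cite{Di,GMZ,DGMZ} compare the initial energy $E(0)$ with the energies of the steady rotations. For distinct moments, they guarantee the largest axis if $E(0)<|M_0|^2/\lambda_2$. This fails on an open set of data, for instance near the smallest axis, however large the viscosity is. For very viscous liquids, the tendency towards the largest axis is predicted by the asymptotic theory of Chernous'ko \cite{Ch}. We are not aware of an earlier genericity result for the full system, even for a smooth cavity. For large data, our answer is not complete: we do not exclude blow-up, and we do not estimate the set of data whose weak solutions enter $\cW$ only after a singularity.

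The idea behind Theorem \ref{thm:A} is a quantitative form of Zhukovskiy's observation that $\Omega'\times y$ is a gradient only if $\Omega'=0$. This can be detected by three test functions supported in a small ball inside $\cF$, so the boundary plays no role. They yield a correction of the energy whose dissipation also controls the precession of the body. The combination of a corrected energy with an inequality of \L ojasiewicz type follows Haraux and Jendoubi \cite{HJ}. To control the drift along a continuum of equilibria, we use the splitting into kernel and range of the linearization, as in \cite{PSZ}, but we apply it directly to weak solutions. For Theorem \ref{thm:B}, the classical approach is to pull back local stable manifolds using backward uniqueness for the adjoint equation, cf.\ \cite[Chapter 6]{He}. We do not have this property in a rough cavity, and we use analytic continuation along trajectories instead.

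The paper is organized as follows. Sections \ref{sec:model} to \ref{sec:weak} adapt standard material to arbitrary cavities: we rewrite \eqref{eq:system} as an evolution equation and discuss its strong and weak solutions. Section \ref{sec:corrector} introduces the correction of the energy, and Section \ref{sec:linear} deals with the linearization at a steady rotation. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}, respectively.

\section{Functional setting and notation}\label{sec:model}

We write $\|\cdot\|_q$ for the norm of $L^q(\cF)$ and $(\cdot,\cdot)$ for the scalar product of $L^2(\cF)$. Let $H$ be the closure of $V$ in $L^2(\cF)$. Extension by zero shows that the inequalities of Poincar\'e and Sobolev and Rellich's theorem hold in $V$. Constants $c,C>0$ may depend on $\cF$, $I$ and $\nu$. Fr\'echet derivatives are denoted by $D$, and ``analytic'' means real analytic.

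The contribution of $\mathcal{B}$ to $I$ is positive definite, so there is a $\vartheta<1$ with $\|a\times y\|_2^2\le\vartheta\,a\cdot Ia$ for all $a$. For $a=I^{-1}m(v)$ we have $a\cdot Ia=(a\times y,v)$, and therefore $m(v)\cdot I^{-1}m(v)\le\vartheta\|v\|_2^2$. Hence
\[
\langle z,\zeta\rangle:=(v,\phi)-m(v)\cdot I^{-1}m(\phi)+M\cdot I^{-1}B,\qquad z=(v,M),\quad\zeta=(\phi,B),
\]
is an equivalent scalar product on $X_0:=H\times\R^3$. The kinetic energy is $E(z):=\langle z,z\rangle$. In accordance with \eqref{eq:Omega}, we set $\Omega_z:=I^{-1}(M-m(v))$.

Let $\cA$ be the non-negative self-adjoint operator in $X_0$ associated with the closed form $\nu(\nabla v,\nabla\phi)$ on $V\times\R^3$. It has compact resolvent, and its kernel is $\{0\}\times\R^3$. Let $X_\alpha$, $\alpha\in\R$, be the Hilbert scale with norms
\[
|z|_\alpha:=E\big((1+\cA)^{\alpha/2}z\big)^{1/2}.
\]
Then $X_1=V\times\R^3$, and $\langle\cdot,\cdot\rangle$ extends to the duality between $X_{-\alpha}$ and $X_\alpha$. We never need to identify the domain of $\cA$. This way of avoiding boundary regularity is known for the Navier--Stokes equations, see \cite{So,Mo}. By the spectral theorem, there is a $\sigma>0$ such that the fluid component $w(t)$ of $e^{-t\cA}z$ satisfies
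\begin{equation}\label{eq:smoothing}
\|\nabla w(t)\|_2\le Ct^{-3/4}e^{-\sigma t}|z|_{-1/2},\qquad t>0,
\end{equation}
while the second component is constant. For $n\ge3$, we denote by $\Pi_n$ the orthogonal projection onto the first $n$ eigenvectors of $\cA$.

We define a symmetric bilinear map $F$ and a forcing term $f$ by
\begin{align}
\langle F(z,z),\zeta\rangle&:=\Omega_\zeta\cdot(M\times\Omega_z)-\big((v\cdot\nabla)v+2\Omega_z\times v,\phi\big),\label{eq:F}\\
\langle f,\zeta\rangle&:=(f_0,\phi)+\tau\cdot\Omega_\zeta.\nonumber
\end{align}
Note that $c|\tau|\le|f|_0\le C(\|f_0\|_2+|\tau|)$. We test the first line of \eqref{eq:system} with $\phi$ and the last line with $\Omega_\zeta$ and add the results. Since $\langle z',\zeta\rangle=(v'+\Omega'\times y,\phi)+M'\cdot\Omega_\zeta$, we arrive at the weak formulation
\begin{equation}\label{eq:abstract}
z'+\cA z=F(z,z)+f,\qquad z(0)=z_0.
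\end{equation}
The last line of \eqref{eq:system} is recovered by choosing $\zeta=(0,B)$.

\begin{lem}\label{lem:F}
The map $F:X_1\times X_1\to X_{-1/2}$ is bounded, and for $z,\zeta\in X_1$,
\begin{gather}
\langle F(z,z),z\rangle=0,\qquad\langle F(z,z),\zeta\rangle=-2\langle F(z,\zeta),z\rangle,\label{eq:cancel}\\
|F(z,z)|_{-1}\le C|z|_0^{1/2}|z|_1^{3/2}.\label{eq:Fweak}
\end{gather}
\end{lem}

\begin{proof}
The map $\zeta\mapsto\phi$ is bounded from $X_0$ to $L^2(\cF)$ and from $X_1$ to $L^6(\cF)$. By complex interpolation, it is bounded from $X_{1/2}$ to $L^3(\cF)$. Boundedness of $F$ now follows from $|((v\cdot\nabla)w,\phi)|\le\|v\|_6\|\nabla w\|_2\|\phi\|_3$, since the other terms in \eqref{eq:F} are bounded on $X_0$. We have $((v\cdot\nabla)v,v)=0$ by density, which gives the first identity in \eqref{eq:cancel}. The second is its derivative in the direction $\zeta$. Together with $|z|_{1/2}^2\le|z|_0|z|_1$, it implies \eqref{eq:Fweak}.
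\end{proof}

For an eigenvalue $\lambda$ of $I$, let $N_\lambda$ be the eigenspace, $\pi_\lambda$ the orthogonal projection onto it, and $Y_\lambda:=\{0\}\times N_\lambda$. The elements of $\mathcal{E}:=\bigcup_\lambda Y_\lambda$ are the steady rotations. They are equilibria of \eqref{eq:abstract} for $f=0$.

\section{Strong solutions and analytic dependence on the data}\label{sec:strong}

Let $z_0\in X_1$ and $f\in L^2(0,T;X_0)$. A \emph{strong solution} on $[0,T]$ is a solution $z\in C([0,T];X_1)\cap H^1(0,T;X_{-1})$ of \eqref{eq:abstract}.

\begin{prop}\label{prop:strong}
For $z_0\in X_1$ and $f\in L^2_{loc}([0,\infty);X_0)$, there is a unique strong solution on a maximal interval $[0,T_{max})$. If $T_{max}<\infty$, then it is unbounded in $X_1$. For every $T>0$, the set of $(z_0,f)\in X_1\times L^2(0,T;X_0)$ which have a strong solution on $[0,T]$ is open, and on this set the map $(z_0,f)\mapsto z\in C([0,T];X_1)$ is analytic.
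\end{prop}

\begin{proof}
A function $z\in C([0,T];X_1)$ is a strong solution if and only if
\[
z(t)-\mathcal{K}(z,z)(t)=e^{-t\cA}z_0+\int_0^te^{-(t-s)\cA}f(s)\dd s,\qquad\mathcal{K}(z,u)(t):=\int_0^te^{-(t-s)\cA}F(z,u)(s)\dd s.
\]
By the spectral theorem, the right-hand side of the first equation is a bounded linear function of $(z_0,f)$ with values in $C([0,T];X_1)$. By \eqref{eq:smoothing} and Lemma \ref{lem:F},
\[
|\mathcal{K}(z,u)(t)|_1\le C\int_0^t\big(1+(t-s)^{-3/4}\big)|z(s)|_1|u(s)|_1\dd s.
\]
The contraction principle gives a solution for a time which depends only on the norms of the data, and this implies the blow-up criterion. For fixed $z$, the operator $\mathcal{K}(z,\cdot)$ has arbitrarily small norm with respect to $\sup_te^{-\omega t}|u(t)|_1$ if $\omega$ is large. This gives uniqueness. It also shows that the continuous polynomial map $z\mapsto z-\mathcal{K}(z,z)$ has an invertible derivative at every point. The analytic inverse function theorem yields the remaining claims.
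\end{proof}

For $f=0$, we write $S_tz_0:=z(t)$. Since bounded subsets of $\mathcal{E}$ are relatively compact and analytic maps are locally Lipschitz, we obtain the following.

\begin{cor}\label{cor:local}
For every $R>0$ there are $\rho,C>0$ with the following property. If $z_*\in\mathcal{E}$, $|z_*|_0\le R$ and $d:=|z_0-z_*|_1+\|f\|_{L^2(0,1;X_0)}\le\rho$, then the strong solution exists on $[0,1]$ and satisfies $|z(t)-z_*|_1\le Cd$ there.
\end{cor}

\section{Existence and properties of weak solutions}\label{sec:weak}

Let $f\in L^1(0,\infty;X_0)$. A \emph{weak solution} is a function
\[
z\in C_w([0,\infty);X_0)\cap L^2_{loc}([0,\infty);X_1)
\]
which satisfies \eqref{eq:abstract} in the sense of $X_{-1}$-valued distributions. By Lemma \ref{lem:F}, it is locally absolutely continuous with values in $X_{-1}$. It is a \emph{Leray--Hopf solution} if
\begin{equation}\label{eq:SEI}
E(z(t))+2\nu\int_s^t\|\nabla v\|_2^2\dd r\le E(z(s))+2\int_s^t\langle f,z\rangle\dd r\qquad\text{for all }t\ge s
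\end{equation}
holds for $s=0$ and for almost all $s>0$. We call $s$ \emph{admissible} if \eqref{eq:SEI} holds and $z(s)\in X_1$. Almost every time is admissible. By \eqref{eq:cancel}, strong solutions satisfy \eqref{eq:SEI} with equality for every $s$. From the case $s=0$ and Gronwall's argument, we get
\begin{equation}\label{eq:apriori}
|z(t)|_0^2+2\nu\int_0^t\|\nabla v\|_2^2\dd r\le\Big(|z_0|_0+\int_0^t|f|_0\dd r\Big)^2.
\end{equation}

We recall the Galerkin construction, because it is used again in Section \ref{sec:C}.

\begin{prop}\label{prop:galerkin}
Let $z_0^n\in\Pi_nX_0$ and $z_0^n\to z_0$ in $X_0$. Then the solutions of
\begin{equation}\label{eq:galerkin}
z_n'+\cA z_n=\Pi_n(F(z_n,z_n)+f),\qquad z_n(0)=z_0^n,
\end{equation}
are global, and along a subsequence $z_n(t)\to z(t)$ in $X_0$ for almost all $t$, where $z$ is a Leray--Hopf solution with $z(0)=z_0$.
\end{prop}

\begin{proof}
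The $z_n$ satisfy the energy equality and thus \eqref{eq:apriori}. By \eqref{eq:Fweak}, they are equicontinuous in $X_{-1}$ on every interval $[0,T]$. A subsequence therefore converges in $C([0,T];X_{-1})$ and weakly in $L^2(0,T;X_1)$, for every $T$. By interpolation, it converges in $L^2(0,T;X_0)$, and we may assume convergence in $X_0$ almost everywhere. With $d_n:=z_n-z$, we have
\[
F(z_n,z_n)-F(z,z)=F(d_n,d_n)+2F(z,d_n).
\]
In $L^1(0,T;X_{-1})$, the first term tends to zero by \eqref{eq:Fweak} and the second tends to zero weakly. So $z$ is a weak solution. Lower semicontinuity gives \eqref{eq:SEI} for every $s$ with $z_n(s)\to z(s)$ in $X_0$.
\end{proof}

\begin{prop}\label{prop:ws}
Let $z$ be a Leray--Hopf solution, let $s$ be admissible, and assume also that $f\in L^2_{loc}([0,\infty);X_0)$. Then $z$ coincides with the strong solution $\zeta$ with $\zeta(s)=z(s)$ as long as the latter exists.
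\end{prop}

\begin{proof}
We use the classical argument of Leray and Serrin. On compact intervals of existence, $z\in L^2(X_1)$, $z'\in L^1(X_{-1})$, $\zeta\in C(X_1)$ and $\zeta'\in L^2(X_{-1})$. Passing to the limit in the product rule for $\langle z,\Pi_n\zeta\rangle$, we see that $\langle z,\zeta\rangle$ is absolutely continuous with derivative $\langle z',\zeta\rangle+\langle\zeta',z\rangle$. For $d:=z-\zeta$, \eqref{eq:cancel} gives
\[
\langle F(z,z),\zeta\rangle+\langle F(\zeta,\zeta),z\rangle=\langle F(d,d),\zeta\rangle.
\]
Combining this with \eqref{eq:SEI} for $z$ and the energy equality for $\zeta$, we obtain
\[
|d(t)|_0^2+2\int_s^t\langle\cA d,d\rangle\dd r\le-2\int_s^t\langle F(d,d),\zeta\rangle\dd r\le C\int_s^t|d|_0^{1/2}|d|_1^{3/2}|\zeta|_1\dd r.
\]
Since $|d|_1^2=|d|_0^2+\langle\cA d,d\rangle$, the inequalities of Young and Gronwall yield $d=0$.
\end{proof}

\section{A correction of the kinetic energy}\label{sec:corrector}

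The vector field of Euler's equations for a rigid body is $g(M):=M\times I^{-1}M$. It vanishes exactly on the eigenspaces of $I$. We measure the deviation of $z\in X_1$ from a steady rotation by
\[
\cD(z):=\|\nabla v\|_2^2+|g(M)|^2,
\]
and along a solution we abbreviate $\cD(t):=\cD(z(t))$.

\begin{lem}\label{lem:algebra}
For all $M\in\R^3$ and every eigenvalue $\lambda$ of $I$,
\begin{equation}\label{eq:alg1}
|\pi_\lambda M|\,|M-\pi_\lambda M|\le C|g(M)|.
\end{equation}
If $|M|=\mu>0$, then
\begin{equation}\label{eq:alg2}
\min_j\big|M\cdot I^{-1}M-\mu^2/\lambda_j\big|\le C\mu^{-2}|g(M)|^2.
\end{equation}
\end{lem}

\begin{proof}
In an orthonormal basis of eigenvectors, $|g(M)|^2=\sum_{i<j}(\lambda_i^{-1}-\lambda_j^{-1})^2M_i^2M_j^2$. Keeping the terms in which exactly one of $\lambda_i,\lambda_j$ equals $\lambda$, we get \eqref{eq:alg1}. For \eqref{eq:alg2}, choose $\lambda$ with $|\pi_\lambda M|^2\ge\mu^2/3$ and note that $|M\cdot(I^{-1}-\lambda^{-1})M|\le C|M-\pi_\lambda M|^2$.
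\end{proof}

We fix $\chi\in C_c^\infty(\cF)$ with $\int_\cF\chi\dd y=1$ and define, for $b\in\R^3$,
\[
\phi_b:=\tfrac12\operatorname{curl}(\chi\,Ib),\qquad\zeta_b:=(\phi_b,0)\in X_1.
\]
Since $\operatorname{curl}(a\times y)=2a$, integration by parts gives $a\cdot m(\phi_b)=(a\times y,\phi_b)=a\cdot Ib$ for all $a$. Hence
\begin{equation}\label{eq:zetab}
\Omega_{\zeta_b}=-b.
\end{equation}
Let $h(z)\in\R^3$ be given by $h(z)\cdot b=\langle z,\zeta_b\rangle$ for all $b$. The correction of the energy is
\[
K(z):=h(z)\cdot g(M).
\]
As $|h(z)|\le C\|v\|_2$, it satisfies
\begin{equation}\label{eq:Kbound}
|K(z)|\le C\|v\|_2|g(M)|.
\end{equation}

\begin{lem}\label{lem:corrector}
Let $z$ be a weak solution with $|z(t)|_0\le R$ for all $t$. Then $K(z)$ is locally absolutely continuous, and almost everywhere
\begin{align}
|M'|&\le C\big(\cD^{1/2}+|f|_0\big),\label{eq:Mprime}\\
\ddt K(z)+\frac12|g(M)|^2&\le C\big(\|v\|_2^2+|f|_0\big),\label{eq:Kprime}
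\end{align}
where $C$ depends on $R$.
\end{lem}

\begin{proof}
By \eqref{eq:Omega}, $|M\times\Omega-g(M)|\le C\|v\|_2$. Thus $|M'|\le|g(M)|+C(\|v\|_2+|f|_0)$, which implies \eqref{eq:Mprime}. Testing \eqref{eq:abstract} with $\zeta_b$, we obtain from \eqref{eq:zetab} that
\[
h'\cdot b=-b\cdot(M\times\Omega)+\nu(v,\Delta\phi_b)+\big((v\cdot\nabla)\phi_b,v\big)-2(\Omega\times v,\phi_b)+\langle f,\zeta_b\rangle.
\]
Therefore $|h'+g(M)|\le C(\|v\|_2+|f|_0)$, and
\begin{align*}
\ddt K(z)&=h'\cdot g(M)+h\cdot Dg(M)M'\\
&\le-|g(M)|^2+C\big(\|v\|_2+|f|_0\big)\big(|g(M)|+\|v\|_2\big).
\end{align*}
Since $g(M)$ and $\|v\|_2$ are bounded, Young's inequality gives \eqref{eq:Kprime}.
\end{proof}

\section{The linearization at a steady rotation}\label{sec:linear}

Let $z_*=(0,M_*)\in Y_\lambda$ with $M_*\ne0$, and let $L=L(z_*):=\cA-2F(z_*,\cdot)$. For smooth cavities, the spectrum of $L$ was analyzed in \cite{Ga,MPS}. We derive what we need from a single quadratic form, in the manner of the Kelvin--Tait--Chetaev theorem on gyroscopic systems with dissipation. For $u=(w,a)$ and $\zeta=(\phi,B)$, \eqref{eq:F} gives
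\begin{equation}\label{eq:L}
\langle Lu,\zeta\rangle=\nu(\nabla w,\nabla\phi)+\frac2\lambda(M_*\times w,\phi)-\Omega_\zeta\cdot\Big(M_*\times\Big(\Omega_u-\frac a\lambda\Big)\Big).
\end{equation}
In particular, $Y_\lambda\subset\ker L$. We define
\[
Q(u):=E(u)-\frac{|a|^2}{\lambda}=|(w,0)|_0^2+a\cdot(I^{-1}-\lambda^{-1})a,\qquad N_+:=\bigoplus_{\lambda'>\lambda}N_{\lambda'}.
\]
The form $Q$ is invariant under translations by elements of $Y_\lambda$. It is negative definite on $\{0\}\times N_+$, which has dimension $k(\lambda)$, and it is non-negative on $V\times N_+^\perp$.

\begin{lem}\label{lem:Q}
Let $J$ be an interval and let $u\in C(J;X_1)\cap C^1(J;X_{-1})$ solve $u'+Lu=0$. Then $\ddt Q(u)=-2\nu\|\nabla w\|_2^2$. If $Q(u)$ is constant, then $u$ is a constant element of $Y_\lambda$.
\end{lem}

\begin{proof}
Testing with $(0,B)$ shows that $a'=M_*\times(\Omega_u-a/\lambda)$. Testing with $u$ then gives
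\[
\frac12\ddt Q(u)=-\nu\|\nabla w\|_2^2+(\Omega_u-a/\lambda)\cdot a'=-\nu\|\nabla w\|_2^2.
\]
If $Q(u)$ is constant, then $w=0$. Testing with $\zeta_b$ now yields $a'=0$, that is, $M_*\times(I^{-1}-\lambda^{-1})a=0$. The vector $(I^{-1}-\lambda^{-1})a$ is also orthogonal to $M_*\in N_\lambda$, so it vanishes.
\end{proof}

\begin{lem}\label{lem:P}
We have $\ker L=Y_\lambda$ and $X_{-1}=Y_\lambda\oplus LX_1$. The corresponding projection $P(z_*):X_{-1}\to Y_\lambda$ is bounded and depends smoothly on $z_*\in Y_\lambda\setminus\{0\}$ in the operator norm.
\end{lem}

\begin{proof}
Lemma \ref{lem:Q}, applied to constant solutions, identifies the kernel. If $Lu=b\in Y_\lambda$, then $t\mapsto u-tb$ is a solution along which $Q$ is constant, so $b=0$. The operator $L:X_1\to X_{-1}$ is a compact perturbation of the isomorphism $1+\cA$ and thus Fredholm of index zero. Consequently,
\[
Y_\lambda\times(V\times N_\lambda^\perp)\to X_{-1},\qquad(b,u)\mapsto b+L(z_*)u,
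\]
is an isomorphism. It depends affinely on $z_*$, and $P(z_*)$ is the first component of its inverse.
\end{proof}

We now regard $L$ as an operator in $X_{-1/2}$ with domain $X_{3/2}$. It differs from the self-adjoint operator $\cA$ by a bounded map from $X_1$ to $X_{-1/2}$. By \cite[Sections 1.4 and 1.5]{He}, $L$ is therefore sectorial, and its fractional power space of order $3/4$ is $X_1$. Its resolvent is compact. Let $\Pu$, $\Pc$ and $\Ps$ be the spectral projections for the eigenvalues with negative, zero and positive real part, respectively. The first two have finite rank, and by the same reference there is a $\beta>0$ such that
\begin{equation}\label{eq:dichotomy}
\begin{aligned}
|e^{-tL}\Ps u|_1&\le Ce^{-\beta t}\min\big\{|u|_1,\;t^{-3/4}|u|_{-1/2}\big\},&&t>0,\\
|e^{-tL}(\Pc+\Pu)u|_1&\le C|u|_{-1/2},&&t\le0.
\end{aligned}
\end{equation}
In the second line we have used that $L\Pc=0$, which is part of the next proposition. We set $\Yu:=\Pu X_1$ and $\Ys:=\Ps X_1$.

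\begin{prop}\label{prop:spectrum}
The range of $\Pc$ is $Y_\lambda$, the form $Q$ is non-negative on $Y_\lambda\oplus\Ys$, and $\dim\Yu=k(\lambda)$.
\end{prop}

\begin{proof}
A non-zero imaginary eigenvalue would give a non-constant periodic real solution of $u'+Lu=0$. Along it, $Q$ would be monotone and periodic, hence constant, contradicting Lemma \ref{lem:Q}. The eigenvalue $0$ is semisimple with eigenspace $Y_\lambda$ by Lemma \ref{lem:P}.

For $u\in\Ys$, the function $Q(e^{-tL}u)$ decreases to $0$ as $t\to\infty$. So $Q\ge0$ on $\Ys$ and hence on $Y_\lambda\oplus\Ys$. This space has codimension $\dim\Yu$ and meets $\{0\}\times N_+$ only in $0$, so $\dim\Yu\ge k(\lambda)$. For $0\ne u\in\Yu$, the function $Q(e^{-tL}u)$ is strictly decreasing and tends to $0$ as $t\to-\infty$. So $Q(u)<0$. Thus $\Yu$ meets $V\times N_+^\perp$ only in $0$, and $\dim\Yu\le k(\lambda)$.
\end{proof}

\section{Convergence for large time and proof of Theorem \ref{thm:A}}\label{sec:A}

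\begin{proof}[Proof of Theorem \ref{thm:A}\,(1)]
Since $\ddt|M|^2=2M\cdot\tau$ and $\tau$ is integrable, $|M(t)|$ converges to some $\mu\ge0$. In particular, $z$ is bounded in $X_0$. We integrate \eqref{eq:Kprime} and use \eqref{eq:Kbound} to obtain
\begin{equation}\label{eq:Dint}
\int_0^\infty\cD\dd t<\infty.
\end{equation}
By \eqref{eq:abstract}, $|z'|_{-1}\le C(1+\|\nabla v\|_2^2+|f|_0)$, so $z$ is uniformly continuous with values in $X_{-1}$. The function $|(v,0)|_{-1}^2+|g(M)|^2$ is therefore uniformly continuous and integrable, and it tends to zero. Since $v$ is bounded in $H$, it follows that $v(t)\rightharpoonup0$ and $m(v(t))\to0$. It remains to prove that $M(t)$ converges, and we may assume $\mu>0$.

The set of limit points of $M(t)$ is connected and lies in the union of the disjoint compact sets $N_\lambda\cap\mathbb{S}_\mu$. So it lies in one of them. For this $\lambda$, we decompose
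\[
z=n+u,\qquad n:=(0,\pi_\lambda M).
\]
For large $t$, the point $n(t)$ stays in a compact subset of $Y_\lambda\setminus\{0\}$, and $|u|_1^2\le C\cD$ by \eqref{eq:alg1}. Moreover, $|u(t)|_{-1}\to0$. As $\cA n=0$ and $F(n,n)=0$, equation \eqref{eq:abstract} reads
\[
z'=-L(n)u+F(u,u)+f.
\]
The first term on the right-hand side is not known to be integrable, but it is annihilated by the projection $P(n)$ of Lemma \ref{lem:P}. We thus consider the locally absolutely continuous function
\[
q:=P(n)z=n+P(n)u.
\]
Every $P(n)$ is the identity on $Y_\lambda$, so the operator $DP(n)n'$ vanishes on $Y_\lambda$. Hence
\[
q'=P(n)\big(F(u,u)+f\big)+\big(DP(n)n'\big)u.
\]
By Lemma \ref{lem:F}, \eqref{eq:Mprime} and $|u|_{-1}\le C\min\{1,\cD^{1/2}\}$, we get
\[
|q'|_0\le C(\cD+|f|_0)+C\big(\cD^{1/2}+|f|_0\big)|u|_{-1}\le C(\cD+|f|_0).
\]
By \eqref{eq:Dint}, $q(t)$ converges. Since $q-n\to0$ and $M-\pi_\lambda M\to0$, $M(t)$ converges to some $M_\infty\in N_\lambda$. By \eqref{eq:Omega}, $\Omega(t)\to\Omega_\infty:=M_\infty/\lambda$.
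\end{proof}

In the following, we write $z_\infty:=(0,M_\infty)\in\mathcal{E}$.

\begin{proof}[Proof of Theorem \ref{thm:A}\,(2)]
The hypothesis of (1) holds by \eqref{eq:apriori}. For every $t\ge1$, we can choose an admissible time
\begin{equation}\label{eq:st}
s_t\in(t-1,t)\qquad\text{with}\qquad\cD(s_t)\le\int_{t-1}^t\cD\dd r.
\end{equation}
By \eqref{eq:Dint} and (1), $z(s_t)\to z_\infty$ in $X_1$ as $t\to\infty$. Now \eqref{eq:SEI} gives $\limsup_{t\to\infty}E(z(t))\le E(z_\infty)$, so the weak convergence $z(t)\rightharpoonup z_\infty$ in $X_0$ is strong. If $f\in L^2(0,\infty;X_0)$ and $t$ is large, then Corollary \ref{cor:local} and Proposition \ref{prop:ws} show that $z$ is strong on $[s_t,s_t+1]$ and that
\begin{equation}\label{eq:upgrade}
|z(t)-z_\infty|_1\le C\big(|z(s_t)-z_\infty|_1+\|f\|_{L^2(t-1,t+1;X_0)}\big).
\end{equation}
The right-hand side tends to zero.
\end{proof}

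From here on, $f=0$, so that $\mu=|M(t)|$ is constant. We prove the exponential rate in a uniform version, which is also needed in Section \ref{sec:B}.

\begin{prop}\label{prop:rate}
Given $R,\mu_0>0$, there are $\kappa,\eta,\gamma,C>0$ such that the following holds, with $\cL:=E+\kappa K$, for every Leray--Hopf solution with $|z_0|_0\le R$ and $\mu\in\{0\}\cup[\mu_0,\infty)$.
\begin{enumerate}
\item If $s$ is admissible and $\cL(z(s))-E(z_\infty)\le\delta^2\le\eta$ for some $\delta\geq0$, then
\begin{align*}
|M(t)-M_\infty|&\le C\delta e^{-\gamma(t-s)}&&\text{for }t\ge s,\\
|z(t)-z_\infty|_1&\le C\delta e^{-\gamma(t-s)}&&\text{for }t\ge s+1.
\end{align*}
\item $\int_0^\infty\cD^{1/2}\dd t\le C$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $\cL(t):=\cL(z(t))$. For small $\kappa$, \eqref{eq:SEI}, \eqref{eq:Kprime} and Poincar\'e's inequality give
\begin{equation}\label{eq:Lyap}
\cL(t_2)+c\int_{t_1}^{t_2}\cD\dd r\le\cL(t_1)
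\end{equation}
whenever $t_1\le t_2$ and $t_1$ is admissible or zero. By \eqref{eq:alg2} and \eqref{eq:Kbound}, there is a constant $C_1$ such that
\begin{equation}\label{eq:Loj}
\min_j|\cL(t)-\mu^2/\lambda_j|\le C_1\cD(t)
\end{equation}
at all admissible times. For $\mu=0$, this is just Poincar\'e's inequality. By Theorem \ref{thm:A}\,(2), $\cL(t)$ tends to $E(z_\infty)$, which is one of the levels $\mu^2/\lambda_j$.

For (1), choose $\eta$ smaller than $\frac12\mu_0^2|\lambda_i^{-1}-\lambda_j^{-1}|$ whenever $\lambda_i\ne\lambda_j$. For admissible $t\ge s$, \eqref{eq:Lyap} shows that $0\le\cL(t)-E(z_\infty)\le\eta$. So $E(z_\infty)$ is the level closest to $\cL(t)$, and $G(t):=\int_t^\infty\cD\dd r$ satisfies
\[
cG(t)\le\cL(t)-E(z_\infty)\le C_1\cD(t)=-C_1G'(t)\qquad\text{for almost all }t\ge s.
\]
Also, $cG(s)\le\delta^2$. With $\gamma:=c/(2C_1)$, it follows that $G(t)\le c^{-1}\delta^2e^{-2\gamma(t-s)}$. By \eqref{eq:Mprime} and the Cauchy--Schwarz inequality,
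\[
|M(t)-M_\infty|\le C\sum_{i=0}^\infty G(t+i)^{1/2}\le C\delta e^{-\gamma(t-s)}.
\]
For $t\ge s+1$, the time $s_t$ from \eqref{eq:st} thus satisfies $|z(s_t)-z_\infty|_1\le C\delta e^{-\gamma(t-s)}$. After decreasing $\eta$, this is below the threshold $\rho$ of Corollary \ref{cor:local}. So \eqref{eq:upgrade} applies and proves (1).

For (2), let $\alpha>0$ and let $J_j$ be the set of admissible $t$ with $|\cL(t)-\mu^2/\lambda_j|\le C_1\alpha$. Applying \eqref{eq:Lyap} to pairs of points in $J_j$, we get $c\int_{J_j}\cD\dd t\le2C_1\alpha$. By \eqref{eq:Loj}, the sets $J_1,J_2,J_3$ cover $\{\cD\le\alpha\}$ up to a null set. Hence
\[
\int_{\{\alpha/4<\cD\le\alpha\}}\cD^{1/2}\dd t\le2\alpha^{-1/2}\int_{\{\cD\le\alpha\}}\cD\dd t\le C\alpha^{1/2}.
\]
We sum over $\alpha=4^{-i}$, $i\ge0$. On $\{\cD>1\}$, we use $\cD^{1/2}\le\cD$ and \eqref{eq:Lyap} with $t_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}\,(3)]
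The integral bound follows from Proposition \ref{prop:rate}\,(2) and \eqref{eq:Mprime}. For the rate, we restart the solution at an admissible time at which $E\le\mu^2/\lambda_1+1$. Then $R$ and $\mu_0$, and thus $\gamma$, can be chosen in terms of $\mu$ alone. Proposition \ref{prop:rate}\,(1) applies at every sufficiently late admissible time.
\end{proof}

\section{The exceptional set and proof of Theorem \ref{thm:B}}\label{sec:B}

We first describe $\cW_\lambda$ near a steady rotation by the method of Lyapunov and Perron. A priori, $\cW_\lambda$ could be larger there than the local stable manifold, since a solution might leave and converge to a distant point of $Y_\lambda$. This is ruled out by Proposition \ref{prop:rate}.

\begin{prop}\label{prop:manifold}
Let $z_*\in Y_\lambda\setminus\{0\}$. There are an open neighborhood $U$ of $z_*$ in $X_1$ and an analytic map $\Gamma:U\to\Yu$ such that $D\Gamma(z_*)=\Pu$ and $\cW_\lambda\cap U=\Gamma^{-1}(0)$.
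\end{prop}

\begin{proof}
Let $z_0\in\cW_\lambda$ be close to $z_*$. Then $E(z_\infty)=|M_0|^2/\lambda$. By \eqref{eq:Kbound} and $g(M_*)=0$,
\[
\cL(z_0)-E(z_\infty)=Q(z_0-z_*)+\kappa K(z_0)\le C|z_0-z_*|_1^2.
\]
We apply Proposition \ref{prop:rate}\,(1) with $s=0$, and Corollary \ref{cor:local} for $t\le1$. With constants independent of $z_0$, this gives
\begin{equation}\label{eq:noexcursion}
|z_\infty-z_*|_1+\sup_{t\ge0}e^{\gamma t}|S_tz_0-z_\infty|_1\le C|z_0-z_*|_1.
\end{equation}
We may assume $\gamma<\beta$, with $\beta$ from \eqref{eq:dichotomy}.

Let $\mathcal{Y}$ be the Banach space of all $u\in C([0,\infty);X_1)$ with $\sup_te^{\gamma t}|u(t)|_1<\infty$. For $b\in Y_\lambda$, the point $z_*+b$ is an equilibrium. Hence, for $u\in\mathcal{Y}$, the function $z_*+b+u$ is a strong solution if and only if
\[
u'+Lu=\mathcal{R}(b,u):=2F(b,u)+F(u,u).
\]
By variation of constants and \eqref{eq:dichotomy}, this holds if and only if, for some $\xi\in\Ys$,
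\begin{equation}\label{eq:LP}
u(t)=e^{-tL}\xi+\int_0^te^{-(t-s)L}\Ps\mathcal{R}(b,u(s))\dd s-\int_t^\infty e^{-(t-s)L}(\Pc+\Pu)\mathcal{R}(b,u(s))\dd s.
\end{equation}
In this case, $\xi=\Ps u(0)$. We set $x:=b+\xi\in Z:=Y_\lambda\oplus\Ys$. By Lemma \ref{lem:F}, \eqref{eq:dichotomy} and $0<\gamma<\beta$, the two integrals define a continuous quadratic map of $(b,u)\in Y_\lambda\times\mathcal{Y}$ into $\mathcal{Y}$. The analytic implicit function theorem provides balls $Z_0\subset Z$ and $\mathcal{Y}_0\subset\mathcal{Y}$ around zero such that, for $x\in Z_0$, \eqref{eq:LP} has exactly one solution $u_x\in\mathcal{Y}_0$. It is analytic in $x$, and $u_x=e^{-\cdot L}\xi+O(|x|_1^2)$ in $\mathcal{Y}$. Thus
\[
\Psi(x):=b+u_x(0)=x+O(|x|_1^2).
\]
We shrink $Z_0$ so that $z_*+b\neq0$ on $Z_0$ and so that $\Theta:=(1-\Pu)\Psi$ is an analytic diffeomorphism of $Z_0$ onto a neighborhood of zero in $Z$. For $z$ near $z_*$, we define
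\[
\Gamma(z):=\Pu(z-z_*)-\Pu\Psi\big(\Theta^{-1}((1-\Pu)(z-z_*))\big).
\]
Then $D\Gamma(z_*)=\Pu$, and $\Gamma(z)=0$ if and only if $z\in z_*+\Psi(Z_0)$. Every such point lies in $\cW_\lambda$ by construction. Conversely, let $z_0\in\cW_\lambda$ be sufficiently close to $z_*$. By \eqref{eq:noexcursion}, $b:=z_\infty-z_*$ and $u(t):=S_tz_0-z_\infty$ solve \eqref{eq:LP} with $x\in Z_0$ and $u\in\mathcal{Y}_0$. So $u=u_x$ and $z_0=z_*+\Psi(x)$.
\end{proof}

Now let $z_0\in\cW_\lambda$ be arbitrary, and take $U$ and $\Gamma$ for the limit $z_*$ of $S_tz_0$. For every large $T$, we have $S_Tz_0\in U$. By Proposition \ref{prop:strong}, there is an open ball $O$ around $z_0$ on which $S_T$ is defined and analytic with values in $U$. A point of $O$ belongs to $\cW_\lambda$ if and only if its image under $S_T$ does. Therefore
\begin{equation}\label{eq:zeroset}
\cW_\lambda\cap O=\{z\in O:\Gamma(S_Tz)=0\}.
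\end{equation}
The next lemma shows that this equation is never trivial for $\lambda<\lambda_3$.

\begin{lem}\label{lem:interior}
If $\lambda<\lambda_3$, then $\cW_\lambda$ has empty interior in $X_1$.
\end{lem}

\begin{proof}
Let $\cW_\lambda^\circ$ be the interior. Suppose that $z_0\in\cW_\lambda$ lies in the closure of $\cW_\lambda^\circ$. Then the analytic map $\Gamma\circ S_T$ in \eqref{eq:zeroset} vanishes on a non-empty open subset of the ball $O$, and hence on all of $O$. So $z_0\in\cW_\lambda^\circ$. Thus $\cW_\lambda^\circ$ is both open and closed relative to $\cW_\lambda$.

Assume that there is a point $z_0\in\cW_\lambda^\circ$. Its orbit, together with its limit $z_*$, is a connected subset of $\cW_\lambda$. Hence $z_*\in\cW_\lambda^\circ$, and $\Gamma$ vanishes near $z_*$. This gives $\Pu=D\Gamma(z_*)=0$, whereas $\dim\Yu=k(\lambda)\ge1$ by Proposition \ref{prop:spectrum}.
\end{proof}

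\begin{proof}[Proof of Theorem \ref{thm:B}]
For $\lambda=\lambda_3$ we have $\Yu=\{0\}$, so \eqref{eq:zeroset} shows that $\cW_{\lambda_3}$ is open.

Let $\lambda<\lambda_3$. By \eqref{eq:zeroset}, $\cW_\lambda$ is locally closed, and in particular it is a Borel set. A locally closed set with empty interior is nowhere dense, so $\cW$ is nowhere dense by Lemma \ref{lem:interior}.

Let $\Xi$ be any countable dense subset of the separable space $X_1$. We cover $\cW_\lambda$ by countably many balls $O$ as in \eqref{eq:zeroset}. For each of them, Lemma \ref{lem:interior} provides a scalar component $\psi$ of $\Gamma\circ S_T$ which does not vanish identically. Let $z\in\cW_\lambda\cap O$. By analyticity, there is a smallest $l\ge1$ with $D^l\psi(z)\ne0$. By density, $\partial_{\xi_1}\cdots\partial_{\xi_l}\psi(z)\neq0$ for some $\xi_1,\dots,\xi_l\in\Xi$. With $\tilde\psi:=\partial_{\xi_2}\cdots\partial_{\xi_l}\psi$, the point $z$ therefore lies on the analytic hypersurface
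\[
\Sigma:=\{\zeta\in O:\tilde\psi(\zeta)=0,\ \partial_{\xi_1}\tilde\psi(\zeta)\ne0\}.
\]
Only countably many such hypersurfaces occur.

Let $\mathfrak{g}$ be a non-degenerate Gaussian measure on $X_1$. Its Cameron--Martin space is dense, and translations by its elements preserve $\mathfrak{g}$-null sets, see \cite[Sections 2.4 and 3.6]{Bo}. We choose $\Xi$ inside this space. Every line parallel to $\xi_1$ meets $\Sigma$ in isolated points only, so $\int_\R\mathfrak{g}(\Sigma+r\xi_1)\dd r=0$ by Fubini's theorem. Hence $\mathfrak{g}(\Sigma+r\xi_1)=0$ for some $r$, and $\mathfrak{g}(\Sigma)=0$. It follows that $\mathfrak{g}(\cW)=0$.

If the strong solution is global, then it is the only Leray--Hopf solution by Proposition \ref{prop:ws}, and it converges by Theorem \ref{thm:A}. For data outside $\cW$, its limit satisfies $I\Omega_\infty=\lambda_3\Omega_\infty$ by the definition of $\cW$. The last claim holds because every Leray--Hopf solution is strong for large $t$.
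\end{proof}

\section{The limit axis for a prescribed initial fluid velocity}\label{sec:C}

Theorem \ref{thm:B} gives no information on a given sphere $\{v_0\}\times\mathbb{S}_\mu$, which is itself a null set. At small Reynolds number, we show that such a sphere is transversal to $\cW_\lambda$. We use an invariant cone, as in the theory of inertial manifolds, together with the form $Q$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Replacing $z(t)$ by $\nu^{-1}z(t/\nu)$, we may assume $\nu=1$. By \eqref{eq:smoothing} and Lemma \ref{lem:F},
\[
\|\nabla v(t)\|_2+\mu\le\varepsilon+C\int_0^t(t-s)^{-3/4}e^{-\sigma(t-s)}\big(\|\nabla v(s)\|_2+\mu\big)^2\dd s.
\]
For small $\varepsilon$, continuity gives $\|\nabla v(t)\|_2+\mu\le2\varepsilon$ on $[0,T_{max})$. So the solution is global, and $|z(t)|_1\le C\varepsilon$.

By Poincar\'e's inequality, we can fix $\theta\in(0,1)$ and $c_0>0$, depending only on $\cF$ and $I$, such that for every eigenvalue $\lambda<\lambda_3$,
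\begin{equation}\label{eq:theta}
Q(w,b)\le-2c_0\qquad\text{if }b\in N_+,\ |b|=1,\ \|\nabla w\|_2\le\theta.
\end{equation}
Let $a_0\ne0$ and $u(t)=(w(t),a(t)):=DS_t(z_0)(0,a_0)$. We claim that, for small $\varepsilon$,
\begin{equation}\label{eq:cone}
a(t)\ne0\quad\text{and}\quad\|\nabla w(t)\|_2\le\theta|a(t)|\qquad\text{for all }t\ge0.
\end{equation}
Indeed, $u'+\cA u=2F(z,u)$. Let $[0,t_1)$ be the maximal interval on which $\|\nabla w\|_2<|a|$. There we have $|F(z,u)|_{-1/2}\le C\varepsilon|a|$. Hence $|a'|\le C\varepsilon|a|$, so that $|a(s)|\le e^{C\varepsilon(t-s)}|a(t)|$ for $s\le t<t_1$. Since $w(0)=0$, \eqref{eq:smoothing} yields
\[
\|\nabla w(t)\|_2\le C\varepsilon|a(t)|\int_0^\infty r^{-3/4}e^{-(\sigma-C\varepsilon)r}\dd r\le\theta|a(t)|
\]
if $\varepsilon$ is small. If $t_1$ were finite, then $a(t_1)\ne0$ and $\|\nabla w(t_1)\|_2<|a(t_1)|$, contradicting maximality. This proves \eqref{eq:cone}. Differentiating the conservation law $|M(t)|^2=|M_0|^2$ with respect to $M_0$, we also get $a(t)\cdot M(t)=a_0\cdot M_0$. Thus $a_0\mapsto a(t)$ is an isomorphism from $M_0^\perp$ onto $M(t)^\perp$.

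The case $\lambda=\lambda_3$ of the theorem follows from the openness of $\cW_{\lambda_3}$. Let $z_0=(v_0,M_0)\in\cW_\lambda$ with $\lambda<\lambda_3$, and let $z_*=(0,M_*)$ be its limit. For $b\in N_+$, let $u_T(b)$ be the unique element of $DS_T(z_0)(\{0\}\times M_0^\perp)$ whose second component is the orthogonal projection of $b$ onto $M(T)^\perp$. It depends linearly on $b$. As $T\to\infty$, this projection tends to $b$, because $M(T)\to M_*$ and $M_*\perp N_+$. By \eqref{eq:theta} and \eqref{eq:cone}, for large $T$ and all unit vectors $b\in N_+$,
\[
|u_T(b)|_1\le C\qquad\text{and}\qquad Q(u_T(b))\le-c_0.
\]
On the other hand, $Q(u-\Pu u)\ge0$ by Proposition \ref{prop:spectrum}, so $Q(u)\ge-C|u|_1|\Pu u|_1$ for all $u\in X_1$. It follows that $|\Pu u_T(b)|_1$ is bounded away from zero, uniformly in these $b$ and $T$. Since $D\Gamma(S_Tz_0)\to\Pu$ in the operator norm, the linear map
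\[
N_+\to\Yu,\qquad b\mapsto D\Gamma(S_Tz_0)u_T(b),
\]
is injective for large $T$. Both spaces have dimension $k(\lambda)$, so it is onto. Hence the analytic map $\tilde M\mapsto\Gamma(S_T(v_0,\tilde M))$ on $\mathbb{S}_\mu$ is a submersion at $M_0$, and the claim follows from \eqref{eq:zeroset}.
\end{proof}

Finally, a topological shooting argument in the spirit of Wa\.zewski's principle shows that a smallest axis can always be reached. No smallness is needed.

\begin{prop}\label{prop:minor}
For all $v_0\in H$ and $\mu>0$, there are an $M_0\in\mathbb{S}_\mu$ and a Leray--Hopf solution with data $(v_0,M_0)$ such that $I\Omega_\infty=\lambda_1\Omega_\infty$.
\end{prop}

\begin{proof}
Let $z_n=(v_n,M_n)$ solve \eqref{eq:galerkin} with initial value $\Pi_n(v_0,M_0)$. The range of $\Pi_n$ contains $\{0\}\times\R^3$, so $M_n(0)=M_0$ and $M_n'=M_n\times\Omega_{z_n}$. Thus the maps $M_0\mapsto M_n(t)$, $0\le t\le n$, form a homotopy of self-maps of $\mathbb{S}_\mu$ which starts at the identity. They have degree one and are therefore onto. We choose $M_0=M_0^n$ such that $M_n(n)\in N_{\lambda_1}$. Since the energy decreases,
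\[
E(z_n(t))\ge E(z_n(n))\ge\mu^2/\lambda_1\qquad\text{for }0\le t\le n.
\]
Along a subsequence, $M_0^n$ converges to some $M_0\in\mathbb{S}_\mu$. Proposition \ref{prop:galerkin} gives a Leray--Hopf solution with data $(v_0,M_0)$ and $E(z(t))\ge\mu^2/\lambda_1$ for almost all $t$. By Theorem \ref{thm:A}, $E(z(t))\to\mu^2/\lambda$, where $I\Omega_\infty=\lambda\Omega_\infty$. Hence $\lambda=\lambda_1$.
\end{proof}

\begin{rem}
Let $\lambda_1<\lambda_2<\lambda_3$ in Theorem \ref{thm:C}. The set of $M_0\in\mathbb{S}_\mu$ which lead to the smallest axis is discrete. It is also closed, since it is characterized by $E(S_tz_0)\ge\mu^2/\lambda_1$ for all $t$. So it is finite, and it is non-empty by Proposition \ref{prop:minor}. The middle axis is reached at most from a one-dimensional analytic submanifold. In particular, if the liquid is initially at rest relative to the body, then almost every $\Omega(0)$ with $|I\Omega(0)|\le\varepsilon\nu$ leads to the largest axis.
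\end{rem}

\begin{rem}
For large data, the only obstacle to the generic selection of a largest axis is the regularity problem for the Navier--Stokes equations. By Theorem \ref{thm:B}, in any open set of data whose strong solutions are global, a largest axis is attained on an open dense subset of full measure. Whether this remains true for solutions which pass through a singularity is open.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bo}
V.~I. Bogachev.
\newblock {\em Gaussian Measures}.
\newblock American Mathematical Society, Providence, 1998.

\bibitem{Ch}
F.~L. Chernous'ko.
\newblock Motion of a rigid body with cavities filled with viscous fluid at small Reynolds numbers.
\newblock {\em USSR Comput. Math. Math. Phys.}, 5(6):99--127, 1965.

\bibitem{Di}
K.~Disser.
\newblock Asymptotic behaviour of a rigid body with a cavity filled by a viscous liquid.
\newblock arXiv:1405.6221, 2014.

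\bibitem{DGMZ}
K.~Disser, G.~P. Galdi, G.~Mazzone, and P.~Zunino.
\newblock Inertial motions of a rigid body with a cavity filled with a viscous liquid.
\newblock {\em Arch. Ration. Mech. Anal.}, 221:487--526, 2016.

\bibitem{Ga}
G.~P. Galdi.
\newblock Stability of permanent rotations and long-time behavior of inertial motions of a rigid body with an interior liquid-filled cavity.
\newblock In {\em Particles in Flows}. Birkh\"auser, 2017. arXiv:1704.01438.

\bibitem{GMZ}
G.~P. Galdi, G.~Mazzone, and P.~Zunino.
\newblock Inertial motions of a rigid body with a cavity filled with a viscous liquid.
\newblock arXiv:1405.6596, 2014.

\bibitem{HJ}
A.~Haraux and M.~A. Jendoubi.
\newblock Convergence of solutions of second-order gradient-like systems with analytic nonlinearities.
\newblock {\em J. Differential Equations}, 144:313--320, 1998.

\bibitem{He}
D.~Henry.
\newblock {\em Geometric Theory of Semilinear Parabolic Equations}, volume 840 of {\em Lecture Notes in Mathematics}.
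\newblock Springer, Berlin, 1981.

\bibitem{MPS}
G.~Mazzone, J.~Pr\"uss, and G.~Simonett.
\newblock A maximal regularity approach to the study of motion of a rigid body with a fluid-filled cavity.
\newblock {\em J. Math. Fluid Mech.}, 21, 2019. arXiv:1804.05403.

\bibitem{MPS2}
G.~Mazzone, J.~Pr\"uss, and G.~Simonett.
\newblock On the motion of a fluid-filled rigid body with Navier boundary conditions.
\newblock {\em SIAM J. Math. Anal.}, 51, 2019. arXiv:1809.03852.

\bibitem{Mo}
S.~Monniaux.
\newblock Navier--Stokes equations in arbitrary domains: the Fujita--Kato scheme.
\newblock {\em Math. Res. Lett.}, 13:455--461, 2006.

\bibitem{PSZ}
J.~Pr\"uss, G.~Simonett, and R.~Zacher.
\newblock On convergence of solutions to equilibria for quasilinear parabolic problems.
\newblock {\em J. Differential Equations}, 246:3902--3931, 2009.

\bibitem{ST}
A.~L. Silvestre and T.~Takahashi.
\newblock On the motion of a rigid body with a cavity filled with a viscous liquid.
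\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 142(2):391--423, 2012.

\bibitem{So}
H.~Sohr.
\newblock {\em The Navier--Stokes Equations. An Elementary Functional Analytic Approach}.
\newblock Birkh\"auser, Basel, 2001.

\bibitem{Zh}
N.~Y. Zhukovskiy.
\newblock On the motion of a rigid body with cavities filled with a homogeneous liquid drop.
\newblock {\em Zh. Fiz.-Khim. Obs. Physics}, 17:81--113, 1885.

\end{thebibliography}

\end{document}
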